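\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Invariable generation and open subgroups of profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a prosoluble group that is invariably generated by two elements, although none of its proper open subgroups is finitely invariably generated. This settles the profinite case of a problem of Kantor, Lubotzky and Shalev. It follows that there is no Schreier bound for invariable generation in finite groups, even for subgroups of index two in soluble groups. For normal subgroups of soluble groups we recover such a bound by adding a term involving $p$-lengths. We also show that the profinite completion of a large group is never finitely invariably generated.
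\end{abstract}

\maketitle

\section*{Introduction}

Elements $x_1,\ldots,x_d$ of a group $G$ \emph{invariably generate} $G$ if $x_1^{g_1},\ldots,x_d^{g_d}$ generate $G$ for all $g_1,\ldots,g_d\in G$. The term is due to Dixon (\cite{Dixon}). The notion comes from Galois theory, where Frobenius elements and generators of inertia groups are known only up to conjugacy. We write $d_I(G)$ for the least number of invariable generators, and call $G$ \emph{finitely invariably generated} (FIG) if $d_I(G)<\infty$. For profinite groups, generation is understood topologically.

Kantor, Lubotzky and Shalev (\cite{KLS}) studied this property for both discrete and profinite groups. They showed that it is preserved by extensions, and asked whether a subgroup of finite index in a FIG group is again FIG (\cite[Section 5, Problem 2]{KLS}). For discrete groups, Minasyan (\cite{Minasyan}) and Goffer--Lazarovich (\cite{GL}) independently gave counterexamples, using small cancellation theory. In their examples, a subgroup of index two is the union of the conjugates of one of its proper subgroups. By Jordan's theorem this never happens in a finite or profinite group, so these constructions do not decide the question for Galois groups. To our knowledge the profinite case has remained open. So has its finite counterpart: is $d_I(H)$ bounded in terms of $d_I(G)$ and $[G:H]$ when $H$ is a subgroup of a finite group $G$?

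The standard sources of profinite FIG groups are closed under passing to open subgroups. They include finitely generated pronilpotent groups, open compact subgroups of simply connected simple adelic groups (\cite[Section 4]{KLS}), and finitely generated soluble profinite groups (\cite[Theorem 2]{DL}). On the other hand, Detomi and Lucchini showed that free prosoluble groups of rank at least two are not FIG (\cite[Theorem 1]{DL}).

\bigskip
In this paper we answer both questions in the negative. To a tuple of primes $(p_1,\ldots,p_d)$ we attach a profinite group that is universal among those invariably generated by a $p_1$-element, \dots, a $p_d$-element (Definition \ref{def:universal}). We show that these groups fail the property asked for in the strongest possible way as soon as two of the primes differ. The simplest case reads as follows.

\begin{introtheorem}[Theorem \ref{thm:main} and Corollary \ref{cor:finite}]\label{intro1}
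Let $p$ and $q$ be distinct primes.
\begin{enumerate}
\item There is an infinite pro-$\{p,q\}$ group $G$ with $d_I(G)=2$ such that no proper open subgroup of $G$ is FIG.
\item For every $r\geq 1$ there are a finite $\{p,q\}$-group $Q$ and a normal subgroup $R$ of index $p$ such that $d_I(Q)=2$ and $d_I(R)>r$.
\end{enumerate}
\end{introtheorem}

These groups are prosoluble, respectively soluble, by Burnside's theorem. Two primes are needed, since finitely generated pro-$p$ groups are FIG.

The proof shows that each of the given generators $x$ of $G$ is indispensable. If $x$ is a $p$-element and $S$ is a finite set of elements none of whose $p$-parts generates a conjugate of $\gen{x}$, we construct a transitive action in which every element of $S$ has a fixed point and $x$ has none (Proposition \ref{prop:action}). Our main tool is to map $G$ to a wreath product, to raise a generator to a power lying in the base group, and to read off information from the support of that power. This is a familiar way of computing monodromy groups; see for instance \cite[Section 2.2]{BEK}. The final dimension count is in the spirit of the criterion of Detomi and Lucchini (\cite[Section 2]{DL}). The different roles played by a generator and its powers also appear in the example of \cite[Theorem 1.3]{Minasyan}.

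Our second result locates the obstruction. For prosoluble groups, only the primes dividing the index cause trouble, and only through unbounded $p$-length. We write $d(H)$ for the least number of generators of $H$ and $l_p(H)$ for its $p$-length.

\begin{introtheorem}[Theorem \ref{thm:schreier}]\label{intro2}
Let $G$ be a prosoluble FIG group and let $H$ be an open normal subgroup of index $n$. Then
\[
d_I(H)\leq n\,d_I(G)+d(H)\sum_{p\mid n}l_p(H).
\]
\end{introtheorem}

Because of Theorem \ref{intro1}, one cannot prove that a profinite group is not FIG merely by exhibiting an open subgroup that is not. Our last result is a criterion that does allow passing to subgroups of finite index.

\begin{introtheorem}[Theorem \ref{thm:large}]\label{intro3}
Let $\Gamma$ be a finitely generated group. Assume that a subgroup of finite index in $\Gamma$ maps onto a finitely presented residually finite group with positive first $\ell^2$-Betti number, for example a non-abelian free group. Then the profinite completion of $\Gamma$ is not FIG.
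\end{introtheorem}

For Fuchsian groups this is \cite[Theorem 1.5]{KLS}. Problem 10 of \cite{KLS} asks whether the conclusion holds for all non-elementary hyperbolic groups. Theorem \ref{intro3} confirms it for those that are cubulated (Corollary \ref{cor:hyperbolic}); we do not settle the general case.

\bigskip\noindent{\bfseries Outline of the paper.}
Section \ref{sec:prelim} collects the facts on fixed points and affine actions that we need. In Section \ref{sec:universal} we construct the universal groups and produce homomorphisms from their open subgroups to $\ZZ_p$. Section \ref{sec:open} contains the proofs of Theorems \ref{intro1} and \ref{intro2}. In Section \ref{sec:app} we translate Theorem \ref{intro1} into a statement on primes in number fields, and prove Theorem \ref{intro3}.

\section{Invariable generation}\label{sec:prelim}

\subsection{Fixed points}

Subgroups of profinite groups are closed, and homomorphisms, cocycles and actions are continuous. We refer to \cite{RZ} for background. Groups act from the right, and $g^h=h^{-1}gh$. An element $g$ is a \emph{$p$-element} if $\gen{g}$ is a pro-$p$ group. Every element is uniquely a product $g=g_pg_{p'}$ with $g_p,g_{p'}\in\gen{g}$, where $g_p$ is a $p$-element and $g_{p'}$ has order prime to $p$. We call $g_p$ the \emph{$p$-part} of $g$.

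The following lemma is well known; see \cite[Sections 2 and 4]{KLS} and \cite[Section 2]{DL}.

\begin{lemma}\label{lem:basic}
Let $G$ be a profinite group.
\begin{enumerate}
\item A set $S$ invariably generates $G$ if and only if, for every finite transitive $G$-set with more than one point, some element of $S$ has no fixed point. It suffices to consider primitive $G$-sets.
\item We have $d_I(G)=\sup_N d_I(G/N)$, where $N$ runs through any basis of open normal subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
An element fixes a coset of a subgroup $M$ if and only if it is conjugate into $M$, and every proper subgroup lies in a maximal open subgroup. This gives (1). For (2), the $r$-tuples that invariably generate $G$ modulo $N$ form a closed subset of $G^r$, which shrinks with $N$. If all these sets are non-empty, then so is their intersection.
\end{proof}

\subsection{Affine actions}

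Let $V$ be a $G$-module. A \emph{cocycle} is a map $c:G\to V$ with $c(gh)=c(g)h+c(h)$. Equivalently, $g\mapsto(g,c(g))$ is a homomorphism $G\to G\ltimes V$.

\begin{definition}
Let $V$ be a finite $\FF_pG$-module and $c:G\to V$ a cocycle. The \emph{affine $G$-set} $V_c$ is the set $V$ with the action $v*g=vg+c(g)$.
\end{definition}

An element $g$ has a fixed point in $V_c$ if and only if $c(g)\in V(g-1)$. A decomposition of $V$ as a direct sum of submodules decomposes $V_c$ as a product of affine $G$-sets, which we call its \emph{factors}. A subgroup has a fixed point in $V_c$ if and only if it has one in every factor.

\begin{lemma}\label{lem:affine}
Let $V_c$ be an affine $G$-set in characteristic $p$.
\begin{enumerate}
\item If $g_p$ has a fixed point in $V_c$, then so has $g$.
\item Assume that $V$ is simple and that $G$ has no fixed point in $V_c$. Let $A$ be a normal subgroup of $G$ whose image in $\GL(V)$ has order prime to $p$. If $A=G$ or $V^A=0$, then $A$ is transitive on $V_c$.
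\end{enumerate}
\end{lemma}

\begin{proof}
A group of affine transformations of order prime to $p$ fixes the barycenter of each of its orbits. Applying this to the action of $\gen{g_{p'}}$ on the affine space of fixed points of $g_p$ proves (1).

For (2), the translations induced by elements of $A$ form a $G$-submodule $T$ of $V$. Suppose that $T=0$. Then $A$ acts on $V_c$ through a group of order prime to $p$, and so has a fixed point. This is excluded if $A=G$. If $V^A=0$, the fixed point is unique and therefore fixed by $G$, which is excluded as well. Hence $T=V$.
\end{proof}

Let $H$ be an open subgroup of $G$ and $U$ an affine $H$-set. Put
\[
\operatorname{Ind}U=\{f:G\to U\mid f(th)=f(t)*h\text{ for all }t\in G,\ h\in H\},\qquad (f*g)(t)=f(gt).
\]
This is an affine $G$-set, and its module is induced from the module of $U$.

\begin{lemma}\label{lem:induced}
A subgroup $D$ of $G$ has a fixed point in $\operatorname{Ind}U$ if and only if $H\cap D^t$ has a fixed point in $U$ for every $t\in G$.
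\end{lemma}

\begin{proof}
A $D$-invariant $f$ is determined by its values at representatives $t$ of the double cosets $DtH$. The only constraint on the value $f(t)$ is that it be fixed by $H\cap D^t$.
\end{proof}

\section{Universal invariably generated groups}\label{sec:universal}

\subsection{The groups of type $(p_1,\ldots,p_d)$}

Let $\cC$ be a class of finite groups that is closed under subgroups, quotients and extensions. Examples are the classes of all finite groups, of soluble groups, and of $\{p,q\}$-groups. Fix primes $p_1,\ldots,p_d$, not necessarily distinct, with $\ZZ/p_i\in\cC$. Let $F$ be the free pro-$\cC$ group on $X_1,\ldots,X_d$, and let $t_i$ be the $p_i$-part of $X_i$.

Consider the subgroups of $F$ that meet the conjugacy class of every $t_i$. Conjugacy classes are compact, so this property passes to the intersection of a chain. By Zorn's lemma there is a minimal such subgroup.

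\begin{definition}\label{def:universal}
A \emph{universal group of type $(p_1,\ldots,p_d)$} for $\cC$ is a minimal subgroup $G$ of $F$ meeting the conjugacy class of every $t_i$, together with elements $x_i=t_i^{f_i}\in G$, where $f_i\in F$.
\end{definition}

By minimality, $x_1,\ldots,x_d$ invariably generate $G$. The definition is modeled on the construction of the universal Frattini cover (\cite[Chapter 22]{FJ}), and $G$ has a corresponding lifting property. We fix $G$ and the $x_i$ for the rest of this section.

\begin{proposition}\label{prop:lifting}\mbox{}
\begin{enumerate}
\item Let $E$ be a pro-$\cC$ group that is invariably generated by $e_1,\ldots,e_d$, where $e_i$ is a $p_i$-element. Then $E$ is a quotient of $G$.
\item Let $\pi:E\to G$ be an epimorphism of pro-$\cC$ groups, and let $e_i\in\pi^{-1}(x_i)$ be a $p_i$-element for each $i$. Then there is a homomorphism $s:G\to E$ with $\pi\circ s=\mathrm{id}$ such that each $s(x_i)$ is conjugate to $e_i$ under $\ker(\pi)$.
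\end{enumerate}
\end{proposition}

\begin{proof}
In both cases define $\varphi:F\to E$ by $\varphi(X_i)=e_i$. Then $\varphi(t_i)=e_i$, and hence $\varphi(x_i)=e_i^{\varphi(f_i)}$. In the situation of (1) this shows that $\varphi(G)=E$.

For (2), put $\theta=\pi\circ\varphi|_G$ and $g_i=\pi(\varphi(f_i))\in G$. We have $\theta(x_i)=x_i^{g_i}$, so $\theta:G\to G$ is surjective. Finitely generated profinite groups are Hopfian, so $\theta$ is an automorphism. The map $s=\varphi\circ\theta^{-1}$ is a section of $\pi$ with $s(x_i^{g_i})=e_i^{\varphi(f_i)}$. Therefore $s(x_i)$ is the conjugate of $e_i$ by $\varphi(f_i)s(g_i)^{-1}$, which lies in $\ker(\pi)$.
\end{proof}

\begin{remark}
By (1) and the Hopf property, $G$ is determined up to isomorphism by $\cC$ and its type.
\end{remark}

\begin{corollary}\label{cor:cocycle}
Let $x=x_i$ and $p=p_i$, and let $L$ be an open subgroup of $G$.
\begin{enumerate}
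\item Let $V$ be a $G$-module that is finitely generated over $\ZZ_p$. For every $v\in V$ there is a cocycle $c:G\to V$ with $c(x)=v$.
\item If $x\in L$, there is a homomorphism $\mu:L\to\ZZ_p$ with $\mu(x)=1$.
\item Every homomorphism $L\to\ZZ/p$ lifts to a homomorphism $L\to\ZZ_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Proposition \ref{prop:lifting}(2) to $E=G\ltimes V$ with $e_i=(x,v)$ and $e_j=(x_j,0)$ for $j\neq i$. Here $e_i$ is a $p$-element, since $\gen{x}\ltimes V$ is a pro-$p$ group. After conjugating $s$ by an element of $V$ we have $s(x)=(x,v)$.

For (2), apply (1) to the permutation module $\ZZ_p[L\backslash G]$ and the basis vector $v$ given by the coset $L$. The coefficient of $v$ in $c$ restricts to the required homomorphism on $L$.

For (3), note that the $p_j$-part of any lift of $x_j$ is again a lift. So every extension of $G$ by a finite $\FF_pG$-module $V$ splits by Proposition \ref{prop:lifting}(2), that is, $H^2(G,V)=0$. Shapiro's lemma gives $H^2(L,\FF_p)=0$. Hence all maps $\Hom(L,\ZZ/p^{k+1})\to\Hom(L,\ZZ/p^k)$ are surjective.
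\end{proof}

\subsection{Powers of the generators and their supports}\label{sec:support}

From now on $x$ denotes one of the generators $x_i$, and $p=p_i$. A cocycle with values in a permutation module is a homomorphism to a wreath product. The next lemma provides such a homomorphism under which the powers of $x$ in the base group are supported on a single cycle.

\begin{lemma}\label{lem:support}
Let $R$ be $\ZZ_p$ or $\ZZ/p^e$. Let $\Omega$ be a finite $G$-set, let $\omega\in\Omega$, and put $C=\omega\gen{x}$. Let $N$ be an open normal subgroup of $G$ acting trivially on $\Omega$. There is a cocycle $c:G\to R[\Omega]$ with the following properties.
\begin{enumerate}
\item The restriction $c|_N$ is a homomorphism, and $c(n^g)=c(n)g$ for $n\in N$ and $g\in G$.
\item If $a\in\ZZ_p$ and $x^a\in N$, then $a/|C|\in\ZZ_p$ and
\[
c(x^a)=\frac{a}{|C|}\sum_{\alpha\in C}\alpha.
\]
\end{enumerate}
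\end{lemma}

\begin{proof}
Choose $c$ with $c(x)=\omega$, using Corollary \ref{cor:cocycle}(1). Statement (1) follows from the cocycle relation, because $N$ acts trivially on $R[\Omega]$. If $x^a\in N$, then $x^a$ fixes $\omega$, so $|C|$ divides $a$. For a positive integer $a$ we have $c(x^a)=\omega+\omega x+\cdots+\omega x^{a-1}$. This gives the formula in (2) for all positive multiples of $|C|$, and by continuity for all $a\in|C|\ZZ_p$.
\end{proof}

We draw two consequences. For a profinite group $N$, let $O^p(N)$ be the kernel of the map to its maximal pro-$p$ quotient.

\begin{lemma}\label{lem:centralizer}
Let $N$ be an open normal subgroup of $G$. Then $x$ has infinite order in $G/O^p(N)$. If $g\in G$ commutes with $x^a$ modulo $O^p(N)$ for some $0\neq a\in\ZZ_p$, then $g\in N\gen{x}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:support} with $R=\ZZ_p$, $\Omega=G/N$ and $\omega=1$, so that $C=N\gen{x}/N$. The homomorphism $c|_N$ vanishes on $O^p(N)$. If $a\neq0$ and $x^a\in N$, then $c(x^a)$ has support exactly $C$. This proves the first statement. For the second we may replace $a$ by a multiple and assume that $x^a\in N$. Then $c(x^a)g=c(x^a)$. Comparing supports gives $Cg=C$, so $g\in N\gen{x}$.
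\end{proof}

\begin{definition}\label{def:separating}
Let $y=x_j$ be a generator with $q:=p_j\neq p$. An open normal subgroup $N$ of $G$ is \emph{separating} for $(x,y)$ if it contains every $u\in\gen{y}$ for which the index $[N\gen{x,u}:N\gen{x}]$ is prime to $p$.
\end{definition}

\begin{lemma}\label{lem:separating}
Every open normal subgroup $N_0$ of $G$ contains a subgroup that is separating for $(x,y)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:support} to $N_0$ with $R=\FF_p$, $\Omega=G/N_0$ and $\omega=1$. Let $N$ be the kernel of $c|_{N_0}$. Then $N$ is open and normal in $G$, and $c$ embeds $N_0/N$ equivariantly in $\FF_p[\Omega]$. In particular, $N_0/N$ is a $p$-group.

Let $u$ be as in Definition \ref{def:separating}. Then $N\gen{x}/N$ is a Sylow $p$-subgroup of $J=N\gen{x,u}/N$, so it contains the normal $p$-subgroup $J\cap(N_0/N)$. The latter is therefore generated by $x^{|C|}$, and $c$ maps it to the line spanned by $\sum_{\alpha\in C}\alpha$. Since $u$ normalizes this subgroup, we get $Cu=C$, that is, $u\in N_0\gen{x}$. Now $u$ is a $q$-element and $N_0\gen{x}/N$ is a $p$-group, so $u\in N$.
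\end{proof}

\subsection{Homomorphisms to $\ZZ_p$}

We next show that $x$ can be distinguished from other $p$-elements in an abelian quotient of an open subgroup.

\begin{lemma}\label{lem:one}
Let $h\in G$ be a $p$-element with $h\notin\gen{x}$. There are an open subgroup $L$ containing $x$ and a homomorphism $\lambda:L\to\ZZ_p$ such that $\lambda(x)=0$ and $\lambda(L\cap\gen{h})\neq0$.
\end{lemma}

\begin{proof}
Choose an open normal subgroup $N$ with $h\notin N\gen{x}$, and put $K=O^p(N)$. Let $u$ be a generator of $N\cap\gen{h}$. Let $D$ be the subgroup of the pro-$p$ group $P=N\gen{x}/K$ generated by the images of $x$ and $u$.

\medskip
\textbf{Claim}: The group $D$ is not procyclic.

The quotient $N\gen{h}/N$ is a non-trivial cyclic $p$-group, so some homomorphism $N\gen{h}\to\ZZ/p$ is non-zero on $h$. By Corollary \ref{cor:cocycle}(3) it lifts to $\ZZ_p$, and the lift vanishes on $K$. Hence $h$ and $u$ have infinite order modulo $K$. So has $x$, by Lemma \ref{lem:centralizer}. If $D$ were procyclic, then the images of $\gen{x}$ and $\gen{u}$ would be open in $D\simeq\ZZ_p$, and would meet non-trivially. Then $h$ would commute with a non-trivial power of $x$ modulo $K$. Lemma \ref{lem:centralizer} would give $h\in N\gen{x}$, contrary to the choice of $N$. This proves the claim.

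\medskip
It follows that $x$ and $u$ form a basis of the Frattini quotient of $D$. So there is a homomorphism $\lambda_0:D\to\ZZ/p$ with $\lambda_0(x)=0$ and $\lambda_0(u)=1$. Choose an open normal subgroup $W$ of $P$ with $W\cap D\subseteq\ker(\lambda_0)$, and extend $\lambda_0$ to $DW$ by letting it vanish on $W$. Let $L$ be the inverse image of $DW$ in $N\gen{x}$. By Corollary \ref{cor:cocycle}(3), $\lambda_0$ lifts to $\lambda_1:L\to\ZZ_p$. With $\mu$ as in Corollary \ref{cor:cocycle}(2), put $\lambda=\lambda_1-\lambda_1(x)\mu$. Then $\lambda(x)=0$. Since $\lambda_1(x)\in p\ZZ_p$, we have $\lambda(u)\equiv1\pmod p$.
\end{proof}

\begin{proposition}\label{prop:lambda}
Let $y$ be as in Definition \ref{def:separating} and let $N_0$ be an open normal subgroup of $G$. Let $h_1,\ldots,h_r$ be $p$-elements, none of which is conjugate into $\gen{x}$. There are a subgroup $N\subseteq N_0$ that is separating for $(x,y)$ and a homomorphism $\lambda$ from $L=N\gen{x}$ to $\ZZ_p$ such that $\lambda(x)=0$ and
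\begin{equation}\label{eq:nonzero}
\lambda(L\cap\gen{h_j^g})\neq0\qquad\text{for all }1\leq j\leq r\text{ and }g\in G.
\end{equation}
\end{proposition}

\begin{proof}
If $r=0$, we take $\lambda=0$ and use Lemma \ref{lem:separating}. Otherwise, apply Lemma \ref{lem:one} to each conjugate $h_j^g$. A pair $(L',\lambda')$ that works for $h_j^g$ also works for $h_j^{gl}$ with $l\in L'$, and the coset $gL'$ is open. By compactness there are finitely many pairs $(L_1,\lambda_1),\ldots,(L_m,\lambda_m)$ such that for every conjugate of every $h_j$ one of them works.

By Lemma \ref{lem:separating} we may choose a separating subgroup $N$ inside $N_0\cap L_1\cap\cdots\cap L_m$. Then $L=N\gen{x}$ lies in every $L_a$. The groups $L\cap\gen{h_j^g}$ form finitely many conjugacy classes in $L$; let $u_1,\ldots,u_t$ generate representatives. Since $\ZZ_p$ is torsion-free, for each $b$ there is an $a$ with $\lambda_a(u_b)\neq0$. So the polynomials $\sum_a\lambda_a(u_b)Z^a$ are non-zero. Choose an integer $z$ that is a root of none of them, and put $\lambda=\sum_az^a\lambda_a|_L$.
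\end{proof}

\section{Open subgroups}\label{sec:open}

\subsection{A monomial representation}

In this subsection $G$ is a universal group. We fix two of its generators, a $p$-element $x$ and a $q$-element $y$ with $q\neq p$. We first construct a representation in which $x$ fixes many basis vectors, while finitely many given $p$-elements have small coinvariants.

\begin{proposition}\label{prop:module}
Let $N_0$ and $h_1,\ldots,h_r$ be as in Proposition \ref{prop:lambda}. There exist a finite field $\FF$ of characteristic $p$, a simple $\FF G$-module $V$ with a finite basis $(e_\alpha)_{\alpha\in\Omega}$ on which $G$ acts monomially, and a subset $\Omega_0\subseteq\Omega$, such that the following hold.
\begin{enumerate}
\item We have $e_\alpha x=e_\alpha$ for all $\alpha\in\Omega_0$.
\item We have $|\Omega_0|>\sum_{j=1}^r\dim_\FF V/V(h_j-1)$.
\item There is an open normal subgroup $A\subseteq N_0$ of $G$ that acts on $V$ through a $q$-group and satisfies $V^A=0$.
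\end{enumerate}
\end{proposition}

\begin{proof}
Take $N$, $L$ and $\lambda$ from Proposition \ref{prop:lambda}. For $k\geq0$ let $B_k=\lambda^{-1}(p^k\ZZ_p)$. This is an open normal subgroup of $L$ that contains $x$, and $L/B_k$ is a $p$-group.

\medskip
\textbf{Claim 1}: The number of cycles of $h_j$ on $B_k\backslash G$ is bounded independently of $k$.

Fix a coset $Lg$, and let $u$ generate $L\cap g\gen{h_j}g^{-1}$. The cycles of $h_j$ that lie above the cycle of $Lg$ correspond to the cycles of $u$ on $B_k\backslash L$. There are
\[
[L:B_k\gen{u}]\leq[\lambda(L):\lambda(u)\ZZ_p]
\]
of these, and the right-hand side is finite by \eqref{eq:nonzero}. Claim 1 follows.

\medskip
If $r>0$, then $\lambda\neq0$, so $[L:B_k]$ tends to infinity with $k$. In all cases we may therefore fix $B=B_k$ such that $[L:B]$ exceeds the total number of cycles of $h_1,\ldots,h_r$ on $\Omega:=B\backslash G$. Let $\omega\in\Omega$ be the coset $B$, and put $\Omega_0=B\backslash L$. Since $x\in B$ and $B$ is normal in $L$, the element $x$ fixes $\Omega_0$ pointwise.

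Let $A$ be the kernel of the action of $N$ on $\Omega$, and put $C=\omega\gen{y}$. Choose an integer $m\geq1$ with $y^m\in A$, and then $e$ such that $q^e$ does not divide $m/|C|$. Lemma \ref{lem:support}, applied to the generator $y$ and the subgroup $A$, gives a cocycle $c:G\to(\ZZ/q^e)[\Omega]$ such that $c(y^m)$ has support exactly $C$. Write $c_\alpha(g)$ for the coefficient of $\alpha$ in $c(g)$.

Let $\FF$ be a finite field of characteristic $p$ containing a primitive $q^e$th root of unity $\zeta$. By the cocycle relation, the formula
\[
e_\alpha g=\zeta^{c_{\alpha g}(g)}e_{\alpha g}
\]
defines an $\FF G$-module $V$ with basis $(e_\alpha)_{\alpha\in\Omega}$.

For $\alpha\in\Omega_0$, the $p$-element $x$ multiplies $e_\alpha$ by a root of unity of $q$-power order, hence by $1$. This proves (1). The space $V/V(h_j-1)$ is spanned by one basis vector from each cycle of $h_j$, which proves (2).

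The group $A$ acts on $e_\alpha$ by the character $\chi_\alpha=\zeta^{c_\alpha}$. By Lemma \ref{lem:support}(1) we have
\begin{equation}\label{eq:characters}
\chi_{\alpha g}(a^g)=\chi_\alpha(a)\qquad\text{for all }a\in A\text{ and }g\in G.
\end{equation}
Moreover, $\chi_\alpha(y^m)\neq1$ if and only if $\alpha\in C$. In particular $\chi_\omega$ is non-trivial, and by \eqref{eq:characters} so is every $\chi_\alpha$. This proves (3).

\medskip
\textbf{Claim 2}: The characters $\chi_\alpha$ are pairwise distinct.

By \eqref{eq:characters}, the set $\Delta=\{\alpha\in\Omega\mid\chi_\alpha=\chi_\omega\}$ is a block for the transitive action of $G$. It suffices to show that $\Delta=\{\omega\}$. Evaluating at $y^m$ shows that $\Delta\subseteq C$. Let $I\supseteq B$ be the stabilizer of $\Delta$. Every point of $\Delta$ has the form $\omega u$ with $u\in\gen{y}$, and such a $u$ lies in $I$ because $\Delta$ is a block. Hence $I\cap\gen{y}$ is transitive on $\Delta$, and $[I:B]=|\Delta|$ is a power of $q$.

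Let $u\in I\cap\gen{y}$. We have $N\gen{x}=NB\subseteq N\gen{x,u}\subseteq NI$, and $[NI:NB]$ divides $[I:B]$. As $N$ is separating, it follows that $u\in N\subseteq L$. Since $L/B$ is a $p$-group, the $q$-element $u$ lies in $B$ and fixes $\omega$. This proves Claim 2.

\medskip
By Claim 2, a non-zero submodule of $V$ contains some $e_\alpha$. By transitivity it contains all of them. Hence $V$ is simple.
\end{proof}

\begin{proposition}\label{prop:action}
Let $N_0$ be an open normal subgroup of $G$. Let $S\subseteq G$ be a finite set such that $\gen{s_p}$ is not conjugate to $\gen{x}$ for any $s\in S$. Then there is a finite $G$-set on which $N_0$ is transitive, every element of $S$ has a fixed point, and $x$ has no fixed point.
\end{proposition}

\begin{proof}
Let $h_1,\ldots,h_r$ be those $p$-parts $s_p$ with $s\in S$ that are not conjugate into $\gen{x}$. By assumption, the remaining $p$-parts are conjugate into $\gen{x^p}$. Take $V$, $\Omega_0$ and $A$ from Proposition \ref{prop:module}, and let $V_0$ be the span of the $e_\alpha$ with $\alpha\in\Omega_0$.

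Applying Corollary \ref{cor:cocycle}(1) to each of these basis vectors and taking $\FF$-linear combinations, we obtain cocycles $c_v:G\to V$ with $c_v(x)=v$ that depend linearly on $v\in V_0$. By Proposition \ref{prop:module}(2), the linear map
\[
V_0\to\bigoplus_{j=1}^rV/V(h_j-1),\qquad v\mapsto(c_v(h_1),\ldots,c_v(h_r)),
\]
has a non-zero vector $v$ in its kernel. Put $c=c_v$. Then every $h_j$ has a fixed point in $V_c$.

Since $vx=v$, we have $c(x^p)=pv=0$. So $\gen{x^p}$ fixes the point $0$ of $V_c$. Thus all $p$-parts of elements of $S$ have fixed points. By Lemma \ref{lem:affine}(1), so have the elements of $S$ themselves.

On the other hand, $x$ acts monomially and fixes $e_\alpha$ for $\alpha\in\Omega_0$. Hence these $e_\alpha$ have coefficient zero in every vector of $V(x-1)$. Therefore $v\notin V(x-1)$, and $x$ has no fixed point in $V_c$.

As an $\FF_pG$-module, $V$ is the sum of the $\FF^\times$-multiples of any simple submodule, so it is semisimple. Decompose it into simple modules, and let $U$ be a factor of $V_c$ in which $x$ has no fixed point. Every element of $S$ has a fixed point in $U$. By Proposition \ref{prop:module}(3) and Lemma \ref{lem:affine}(2), the subgroup $A$ of $N_0$ is transitive on $U$.
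\end{proof}

\subsection{Open subgroups of the universal groups}

\begin{theorem}\label{thm:main}
Let $G$ be a universal group of type $(p_1,\ldots,p_d)$ for $\cC$, where the primes $p_i$ are not all equal. Then $d_I(G)\leq d$, and no proper open subgroup of $G$ is FIG.
\end{theorem}

\begin{proof}
We have seen that $x_1,\ldots,x_d$ invariably generate $G$. Let $H$ be a proper open subgroup. Then there is a generator $x=x_i$ none of whose $G$-conjugates lies in $H$. Put $p=p_i$, and choose a generator $y=x_j$ with $p_j\neq p$.

Let $S\subseteq H$ be finite. For $s\in S$ the group $\gen{s_p}$ lies in $H$, so it is not conjugate to $\gen{x}$. Apply Proposition \ref{prop:action}, taking for $N_0$ the normal core of $H$. We obtain a finite set on which $H$ is transitive and on which every element of $S$ has a fixed point. This set has more than one point, since $x$ has no fixed point. By Lemma \ref{lem:basic}(1), $S$ does not invariably generate $H$.
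\end{proof}

\begin{corollary}\label{cor:finite}
Let $p\neq q$ be primes, and let $G$ be the universal group of type $(p,q)$ for the class of finite $\{p,q\}$-groups.
\begin{enumerate}
\item The group $G$ is infinite, $d_I(G)=2$, and no proper open subgroup of $G$ is FIG.
\item For every $r\geq1$ there are a finite quotient $Q$ of $G$ and a normal subgroup $R$ of index $p$ in $Q$ such that $d_I(Q)=2$ and $d_I(R)>r$.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $\ZZ/p$ is invariably generated by the $p$-element $1$ and the $q$-element $0$. By Proposition \ref{prop:lifting}(1), $G$ therefore has an open normal subgroup $H$ of index $p$. By Theorem \ref{thm:main}, $H$ is not FIG. So $G$ is neither finite nor procyclic, and (1) follows.

By Lemma \ref{lem:basic}(2) there is an open normal subgroup $N\subseteq H$ of $G$ with $d_I(H/N)>r$. Take $Q=G/N$ and $R=H/N$. Then $d_I(Q)\leq2$, and equality holds because $R$ is not cyclic.
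\end{proof}

\subsection{A bound in terms of $p$-lengths}

The \emph{$p$-length} $l_p(H)$ of a finite soluble group $H$ is the least number of $p$-factors in a normal series whose factors are $p$-groups or $p'$-groups. For a prosoluble group it is the supremum over the finite quotients. We use two classical facts on finite soluble groups (see \cite[Chapter A]{DH}). Every primitive action is an affine action $U_c$ with $U$ simple. If the Frattini subgroup is trivial, then the Fitting subgroup is a product of elementary abelian groups and has a complement.

\begin{theorem}\label{thm:schreier}
Let $G$ be a prosoluble FIG group and let $H$ be an open normal subgroup of index $n$. Then
\[
d_I(H)\leq n\,d_I(G)+d(H)\sum_{p\mid n}l_p(H).
\]
In particular, $H$ is FIG if it has finite $p$-length for every prime $p$ dividing $n$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basic}(2) we may assume that $G$ is finite. Let $S$ be an invariable generating set of $G$ of size $d_I(G)$. For each $s\in S$ and each $t$ in a transversal of $H$, choose a generator of $H\cap\gen{s}^t$. Let $T$ be the set of these generators, so that $|T|\leq n\,d_I(G)$. By Lemma \ref{lem:basic}(1), it suffices to prove the following two claims.

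\medskip
\textbf{Claim 1}: Let $\ell$ be a prime not dividing $n$. In every primitive action of $H$ of $\ell$-power degree, some element of $T$ has no fixed point.

Suppose that $U_c$ is a counterexample. By Lemma \ref{lem:induced}, every element of $S$ has a fixed point in $\operatorname{Ind}U_c$, whereas $G$ has none. The induced module is semisimple over $H$, because $H$ is normal. Since $\ell\nmid n$, it is also semisimple over $G$. So $\operatorname{Ind}U_c$ has a factor, with simple module $W$, in which $G$ has no fixed point.

If $G$ acts trivially on the module $W$, put $A=G$. Otherwise, let $A$ be the inverse image of a minimal normal subgroup of the image of $G$ in $\GL(W)$. Then $W^A=0$, so this minimal normal subgroup, which has prime power order, has order prime to $\ell$. In both cases Lemma \ref{lem:affine}(2) shows that $G$ is transitive on the factor. This contradicts the choice of $S$.

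\medskip
\textbf{Claim 2}: Let $H$ be any finite soluble group and $p$ a prime. There is a set of at most $d(H)l_p(H)$ elements of $H$ that contains an element without fixed points for every primitive action of $p$-power degree.

We use induction on $|H|$, the case $H=1$ being clear. Normal $p'$-subgroups and the Frattini subgroup act trivially in all these actions, so we may assume that they are trivial. Then the Fitting subgroup $V$ is a non-trivial elementary abelian $p$-group, $H=K\ltimes V$, and $l_p(K)=l_p(H)-1$. Let $k_1v_1,\ldots,k_mv_m$ generate $H$, where $m=d(H)$, $k_j\in K$ and $v_j\in V$. Then the $v_j$ generate $V$ as a normal subgroup. If $V$ acts non-trivially in a primitive action, then its image is regular, so one of the $v_j$ has no fixed point. The remaining actions factor through $H/V\simeq K$, and by induction they require at most $d(H)(l_p(H)-1)$ further elements.
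\end{proof}

\section{Applications to number fields and profinite completions}\label{sec:app}

\subsection{Primes of degree one}

Corollary \ref{cor:finite} shows that a quadratic extension of the base field can increase without bound the number of primes needed to certify a Galois group.

\begin{corollary}\label{cor:fields}
For every $r\geq1$ there are a finite Galois extension $K/\QQ$, a quadratic subfield $k$, and two primes $\ell_1,\ell_2$ unramified in $K$ with the following properties.
\begin{enumerate}
\item No subfield of $K$ other than $\QQ$ has primes of degree one above both $\ell_1$ and $\ell_2$.
\item For any $r$ primes of $k$ that are unramified in $K$, there is a field $k\subsetneq k'\subseteq K$ with a prime of relative degree one above each of them.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $Q$ and $R$ from Corollary \ref{cor:finite}(2) with $(p,q)=(2,3)$. By Shafarevich's theorem, every finite soluble group is a Galois group over $\QQ$ (\cite[Theorem 9.6.1]{NSW}). Let $K/\QQ$ have group $Q$, and put $k=K^R$. By the Chebotarev density theorem we may choose $\ell_1$ and $\ell_2$ whose Frobenius classes invariably generate $Q$. An unramified prime has a prime of relative degree one above it in $K^M$ if and only if its Frobenius element fixes a coset of $M$. Both statements now follow from Lemma \ref{lem:basic}(1).
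\end{proof}

\subsection{Profinite completions}

We use L\"uck's approximation theorem (\cite{Lueck}) in the following form. Let $\Lambda$ be a finitely presented group, and let $(\Lambda_j)$ be a decreasing sequence of normal subgroups of finite index with trivial intersection. Then $b_1(\Lambda_j)/[\Lambda:\Lambda_j]$ converges to the first $\ell^2$-Betti number $b_1^{(2)}(\Lambda)$. For a free group of rank $m\geq1$ this number is $m-1$.

\begin{theorem}\label{thm:large}
Let $\Gamma$ be a finitely generated group. Assume that a subgroup of finite index in $\Gamma$ maps onto a finitely presented residually finite group $\Lambda$ with $b_1^{(2)}(\Lambda)>0$. Then $G=\widehat{\Gamma}$ is not FIG.
\end{theorem}

\begin{proof}
There are an open subgroup $H$ of $G$ and an epimorphism $\rho:H\to P=\widehat{\Lambda}$. Let $S\subseteq G$ be finite. The groups $H\cap\gen{s}^g$, for $s\in S$ and $g\in G$, form finitely many conjugacy classes in $H$. Let $Z_1,\ldots,Z_t$ be the images under $\rho$ of representatives; they are procyclic.

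Let $K$ run through a decreasing basis of open normal subgroups of $P$. If $Z_a$ is finite, then eventually $K\cap Z_a=1$. If $Z_a$ is infinite, then the $P$-conjugates of $K\cap Z_a$ form at most $[P:KZ_a]=o([P:K])$ conjugacy classes in $K$. By L\"uck's theorem we may therefore fix $K$ such that the non-trivial groups $K\cap Z_a^g$ form fewer than $b_1(K\cap\Lambda)$ conjugacy classes in $K$.

Put $L=\rho^{-1}(K)$, and choose a prime $\ell$ that does not divide the index in $G$ of the normal core of $L$. Since $\dim\Hom(K,\FF_\ell)\geq b_1(K\cap\Lambda)$, there is a non-zero homomorphism $\chi:K\to\FF_\ell$ vanishing on all the groups $K\cap Z_a^g$. Let $L$ act on $U=\FF_\ell$ by translation via $\chi\circ\rho$. Then $L$ has no fixed point, and all the groups $L\cap\gen{s}^g$ act trivially. By Lemma \ref{lem:induced}, every element of $S$ has a fixed point in $\operatorname{Ind}U$, whereas $G$ has none.

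The group $G$ acts on the module $\FF_\ell[L\backslash G]$ of $\operatorname{Ind}U$ through a quotient of order prime to $\ell$, so this module is semisimple. Choose a factor with simple module in which $G$ has no fixed point. By Lemma \ref{lem:affine}(2) with $A=G$, this factor is transitive. Hence $S$ does not invariably generate $G$.
\end{proof}

\begin{corollary}\label{cor:hyperbolic}
Let $\Gamma$ be a non-elementary hyperbolic group acting properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex. Then $\widehat{\Gamma}$ is not FIG.
\end{corollary}

\begin{proof}
By Agol's theorem (\cite{Agol}), $\Gamma$ is virtually special, so a subgroup of finite index embeds in a right-angled Artin group. This subgroup is not abelian. Every non-abelian subgroup of a right-angled Artin group maps onto a free group of rank two (\cite{AM}). Hence Theorem \ref{thm:large} applies.
\end{proof}

\end{document}
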